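\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\dR}{\mathrm{dR}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
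\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Parshin's inequality for covers]{Parshin's inequality for curves with many automorphisms and for covers of a fixed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Parshin's upper bound for the arithmetic self-intersection of the dualizing sheaf, with an error term linear in the genus, for all curves with many automorphisms and for all \'etale covers of a fixed curve. For Belyi covers we obtain a canonical class inequality with optimal leading coefficient. The proofs rest on a $p$-adic Schwarz lemma, which bounds the vertical ramification of a cover by the different of any field of semistable reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the original aims of Arakelov theory is to bound the height of a curve by the ramification of its field of definition and by its bad reduction. Let $X$ be a curve of genus $g\ge2$ with semistable reduction over a number field $K$, and let $\calX$ be its minimal regular model. Write $n_\frakp$ for the number of nodes of the geometric fiber above $\frakp$, and put
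\begin{equation}\label{eq:inv}
d_K=\frac{\log|\Delta_{K|\QQ}|}{[K:\QQ]},\qquad
\Delta=\sum_\frakp\frac{n_\frakp\log\Nm(\frakp)}{[K:\QQ]},\qquad
s=\sum_{n_\frakp>0}\frac{\log\Nm(\frakp)}{[K:\QQ]}.
\end{equation}
Let $e(X)=\overline\omega_{\calX/\calO_K}^2/[K:\QQ]$, taken with the Arakelov metric. Let $h(X)$ be the stable Faltings height and $\delta_{\mathrm{Fal}}$ the average of Faltings' delta invariants over the complex embeddings of $K$. In analogy with the Bogomolov--Miyaoka--Yau inequality, Parshin \cite{Pa2} asked for a bound
\begin{equation}\label{eq:parshin}
e(X)\le a_1(2g-2)d_K+a_2(\Delta+\delta_{\mathrm{Fal}})+a_3 .
\end{equation}
The variants of Szpiro and Vojta use the conductor $s$ in place of $\Delta$. Such a bound in suitable complete families would make the Mordell conjecture effective, see \cite{Pa2,MB2} and Vojta's appendix to \cite{La}.

The traditional test cases are modular curves and Fermat curves \cite[p.~130]{La}, \cite[\S8.2]{MB2}. These form discrete families, consisting of covers of one curve with a fixed branch locus. We recall what is known about them. For modular curves there are asymptotic formulas, see for instance \cite{AU,MU,Mod}. K\"uhn \cite{K2} reduced an upper bound for certain covers to intersection numbers on a regular model. This was carried out for Fermat curves by Curilla and K\"uhn \cite{CK} for prime exponents, and by Curilla and M\"uller \cite{CM} for odd squarefree exponents. For an arbitrary Belyi cover of degree $d$, Javanpeykar \cite{Ja} proved $e(X)\le3\cdot10^7(g-1)d^5$. These results either need an explicit model or give a bound in terms of the degree, which does not occur in \eqref{eq:parshin}.

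In this paper we prove bounds of the shape \eqref{eq:parshin} for discrete families without constructing any model. Recall that $X$ has \emph{many automorphisms} if $X_{\overline\QQ}\to X_{\overline\QQ}/\operatorname{Aut}(X_{\overline\QQ})$ is a cover of $\PP^1$ with three branch points. All Fermat curves of exponent at least $4$ and all Hurwitz curves have this property.

\begin{thm}\label{thm:aut}
There is an absolute constant $\kappa$ with the following property. If $X$ is a curve of genus $g\ge2$ with many automorphisms and with semistable reduction over a number field $K$, then
\[
h(X)\le g\,(50\,d_K+\kappa)\qquad\text{and}\qquad e(X)\le g\,(600\,d_K+\kappa).
\]
\end{thm}

For the next results, let $(Y,E)$ be either $(\PP^1,\{0,1,\infty\})$ over $K_0=\QQ$, or a curve of genus at least $2$ over a number field $K_0$ together with $E=\emptyset$. A \emph{semistable cover} over $K\supset K_0$ is a finite morphism $f:X\to Y_K$, \'etale outside $E$, such that $X$ has semistable reduction over $K$ and the points of $D=f^{-1}(E)$ are $K$-rational. Curves are always smooth, projective and geometrically connected. For such a cover, $\calX$ denotes the smallest regular semistable model on which the points of $D$ are disjoint, and $\Delta$ and $s$ refer to this model. We put $\chi=2g-2+\#D$.

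\begin{thm}\label{thm:cover}
There is a constant $\kappa_Y$ such that every semistable cover of $(Y,E)$ of genus $g\ge2$ over a number field $K$ satisfies
\[
\max\{h(X),e(X)\}\le\kappa_Y\bigl(g\,d_K+\min\{\Delta,\,gs\}+g\bigr).
\]
\end{thm}

We have $\delta_{\mathrm{Fal}}\ge-O(g)$ by \cite{Wi}, and $d_K$ is bounded away from $0$ for $K\ne\QQ$. So for $K\neq\QQ$ these theorems give \eqref{eq:parshin} itself: with absolute constants for curves with many automorphisms, and with constants depending on $Y$ for \'etale covers of $Y$.

For Belyi covers we can determine the leading coefficient. Here we give $\omega_{\calX/\calO_K}(D)$ the hyperbolic metric of $X\setminus D$, and write $e(X,D)$ for its self-intersection in the sense of \cite{K1}, divided by $[K:\QQ]$.

\begin{thm}\label{thm:belyi}
There is an absolute constant $\kappa$ such that every semistable cover of $(\PP^1,\{0,1,\infty\})$ over a number field $K$ satisfies
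\begin{align}
e(X,D)&\le\chi\,\bigl(2(d_K+s)+r\bigr),\label{eq:can}\\
e(X,D)&\le4\Delta+\chi\,(2d_K+r),\label{eq:bog}\\
h(X)&\le g\,\bigl(2(d_K+s)+r\bigr),\label{eq:szp}
\end{align}
where $r=2\log(2+d_K+s)+\kappa$. The coefficient $2$ of $d_K+s$ in \eqref{eq:can} cannot be lowered.
\end{thm}

If we set $c_1^2=e(X,D)+2\chi d_K$ and $c_2=\Delta+\chi d_K$, then \eqref{eq:bog} reads $c_1^2\le4c_2+\chi r$, an arithmetic form of Bogomolov's inequality \cite{Bo}. By Belyi's theorem, Theorem~\ref{thm:belyi} applies to every curve over $\overline\QQ$ with a suitable marking. Our results do not reach complete families, and they do not imply effective Mordell; see Remark~\ref{rem:limit}.

All three theorems come from one local statement, Theorem~\ref{thm:local}. For a semistable Belyi cover over a $p$-adic field with $p$ odd, normalized valuation $v$ and absolute different $\frakd$, it says that the vertical ramification divisor has multiplicities at most
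\[
2\Bigl(v(\frakd)+1+\frac{v(p)}{p-1}\Bigr),
\]
whatever the degree of the cover. This bounds the ramification of the field of semistable reduction from below. Upper bounds for certain three-point covers are due to Wewers \cite{We} and Obus \cite{Ob}.

Over $\CC$, inequalities like \eqref{eq:parshin} come from the cotangent bundle of the fibered surface. Its global arithmetic analogue is missing, see \cite{Fa2}, but at each prime the Faltings extension can take its place. We use Faltings' description of this extension by a Tate module \cite{Fa1}, in the form given by Scholze \cite{S1} and Pan \cite{Pan}. It produces subharmonic functions which depend on a local coordinate, and the dependence is controlled by $\frakd$. We then imitate Ahlfors' proof of the Schwarz lemma, and the arguments of Bogomolov \cite{Bo} and Miyaoka \cite{Mi}, on the dual graph. Arithmetic Kodaira--Spencer classes modulo $p$ were used earlier by Raynaud \cite{Ra} and Buium \cite{Bu} to study torsion points. The different as a function on Berkovich curves is studied in \cite{CTT}.

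The paper has two parts. In Part~I, Section~\ref{sec:prelim} collects what we need about models and $p$-adic Hodge theory, and Section~\ref{sec:local} proves the local theorem. In Part~II we prove Theorems~\ref{thm:cover} and~\ref{thm:belyi} in Section~\ref{sec:global}, and Theorem~\ref{thm:aut} in Section~\ref{sec:aut}.

\section*{\large Part I: The vertical ramification of a semistable cover}

\section{Preliminaries}\label{sec:prelim}

\subsection{Models}
Replacing $K$ by its compositum with a fixed number field $K_1$ increases $d_K$ by at most $d_{K_1}$. It does not increase $s$ and leaves $\Delta$, $e$ and $h$ unchanged. So we may assume that $(Y,E)$ has a stable model $\calY$ over $\calO_{K_0}$. For $Y=\PP^1$ this is $\PP^1_\ZZ$. We use the same letter for its base changes, and $\omega_\calX,\omega_\calY$ are the relative dualizing sheaves. In the next lemma, $K$ is a number field or a $p$-adic field.

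\begin{lemma}\label{lem:model}
A semistable cover extends to a morphism $f:\calX\to\calY$, and $df$ induces an isomorphism
\[
\omega_\calX(D)\cong f^*\omega_\calY(E)\otimes\calO(\calV)
\]
with an effective vertical divisor $\calV$.
\end{lemma}

\begin{proof}
If $E=\emptyset$, then $f$ extends to the stable models by \cite[Proposition~4.4]{LL}. Let $Y=\PP^1$ and suppose that $f$ is undefined at a point $z$. Then $f=a/b$ with coprime nonunits $a,b\in\calO_{\calX,z}$. So $a$, $b$ and $a-b$ give three distinct prime divisors through $z$, each of which is vertical or lies in the closure of $D$. At most two such divisors pass through $z$, a contradiction.

\'Etale locally, $\omega_\calY(E)$ has a generator $d\log u$. The fibers of $\calX$ are reduced, so at the generic point of a vertical component $f^*u$ is a constant times a unit. Hence $d\log f^*u$ is regular there, and $\calV\ge0$.
\end{proof}

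\subsection{An auxiliary abelian scheme}
For a semiabelian scheme $A$, let $\omega_A$ be the vector bundle of invariant differentials and $\Lie A$ its dual.

\begin{lemma}\label{lem:aux}
Over $\overline\QQ$ there exist an abelian scheme $A$ over $Y\setminus E$, a finite Galois cover $Z\to Y$ over which $A$ extends to a semiabelian scheme, an integer $m\ge1$, and a line subbundle $L\subset\omega_A$ on $Z$ with $L^{\otimes m}\cong\omega_Y(E)|_Z$. For $Y=\PP^1$ we can take $m=2$.
\end{lemma}

\begin{proof}
For $Y=\PP^1$ take the Legendre curve $y^2=x(x-1)(x-\lambda)$, the cover $Z$ given by $\sqrt\lambda$, and $L=\omega_A$. The required isomorphism is the Kodaira--Spencer map.

For $E=\emptyset$, the Kodaira--Parshin construction \cite{Pa1} gives a nonisotrivial smooth family of curves over a finite \'etale cover of $Y$. The Weil restriction of its Jacobian is an abelian scheme $A_0/Y$ with $\deg\omega_{A_0}>0$. Thus $\Lie A_0$ is not nef, and on some finite cover $Z$ there is a line subbundle $L_0\subset\omega_{A_0}$ of positive degree. Choose $m$ with $m\deg L_0>\deg\omega_Y|_Z$, and enlarge $Z$ so that $\omega_Y|_Z$ has an $m$-th root $L$. A power of $L_0\otimes L^{-1}$ has two sections without common zero. After enlarging $Z$ to extract their roots, $L$ becomes a subbundle of $L_0^{\oplus2}$. Take $A=A_0^2$ and pass to a Galois closure.
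\end{proof}

We fix these data from now on.

\subsection{The Faltings extension}
Fix an embedding $\overline\QQ\to\CC_p$. We work on the pro-Kummer-\'etale site of $(Y,E)$ over a finite extension of $\QQ_p$, restricted to objects over $\CC_p$. Nothing changes if the finite extension is enlarged. Away from $E$ this is the pro-\'etale site. The sheaf $\calE=\operatorname{gr}^1\OB^+_{\dR,\log}$ sits in an exact sequence
\[
0\longrightarrow\hO\,t\longrightarrow\calE\longrightarrow\omega_Y(E)\otimes\hO\longrightarrow0,
\]
where $t$ generates $\ZZ_p(1)$; see \cite[Corollary~6.14]{S1} and \cite[Corollary~2.4.5]{DLLZ2}. Let $T$ be a local function which is invertible away from the boundary, and let $T^\flat$ be a compatible system of $p$-power roots of $T$. Then
\[
\ell_T=\log(T/[T^\flat])\in\calE
\]
lifts $d\log T$. It is additive in $(T,T^\flat)$, and changing $T^\flat$ changes it by an element of $\ZZ_pt$.

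Let $\VV$ be the $p$-adic Tate module of $A$. We have the Hodge--Tate sequence
\[
0\longrightarrow\Lie A\otimes\hO\,t\xrightarrow{\ i\ }\VV\otimes\hO\xrightarrow{\HT}\omega_{A^\vee}\otimes\hO\longrightarrow0
\]
and the Kodaira--Spencer map $\KS:\omega_{A^\vee}\otimes\omega_A\to\omega_Y(E)$. The following is known.

\begin{prop}\label{prop:theta}
There is an $\hO$-linear map $\Theta:\VV\otimes\omega_A\otimes\hO\to\calE$ such that, up to signs,
\begin{enumerate}[(i)]
\item $\Theta(i(\partial t)\otimes\eta)=\eta(\partial)\,t$ for $\partial\in\Lie A$ and $\eta\in\omega_A$;
\item the image of $\Theta(u\otimes\eta)$ in $\omega_Y(E)\otimes\hO$ is $\KS(\HT(u)\otimes\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $Y\setminus E$, \cite[Theorem~8.8]{S1} gives a filtered horizontal isomorphism
\[
\rho:H^1_\dR(A)\otimes\OB_\dR\longrightarrow\VV^\vee\otimes\OB_\dR .
\]
Both $\rho$ and $t\rho^{-1}$ are defined over $\OB_\dR^+$, and modulo $\operatorname{Fil}^1$ they induce the transposes of $\HT$ and $i$; see \cite[Proposition~7.9]{S1} and \cite[\S2.2]{CS}. Now $\rho$ maps $\omega_A$ into $\VV^\vee\otimes\operatorname{Fil}^1\OB_\dR^+$, and we let $\Theta$ be the reduction of this map modulo $\operatorname{Fil}^2$. Then (i) follows from $(t\rho^{-1})\rho=t$, and (ii) from $\nabla\rho=\rho\nabla$. For elliptic curves, $\Theta$ is the isomorphism of \cite{Fa1}, and it extends over the cusps by \cite[Theorem~4.2.2]{Pan}.
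\end{proof}

The model $\calY$ defines a metric on $\omega_Y(E)$, hence one on $L$. For $\psi$ in the fiber of $\Lie A$ at a geometric point $y$ of the Berkovich curve of $Y$, put
\[
N(\psi)=\max_{z\in Z,\ z\mapsto y}\|\psi|_{L_z}\| .
\]
This is an ultrametric seminorm. We give $\VV\otimes\hO$ the norm defined by the lattice $\VV$.

\begin{lemma}\label{lem:norms}
After multiplying $N$ by a positive constant, there is a number $\epsilon_p\ge0$ such that the following hold at every point.
\begin{enumerate}[(i)]
\item There is $\partial\in\Lie A$ with $N(\partial)\ge1$ and $\|i(\partial t)\|\le1$.
\item For $u\in\VV$, the element $\KS(\HT(u)\otimes\,\cdot\,)$ of $\Lie A\otimes\omega_Y(E)$ has seminorm at most $|p|^{-\epsilon_p}$.
\end{enumerate}
We can take $\epsilon_p=0$ for almost all $p$, and for all odd $p$ if $Y=\PP^1$.
\end{lemma}

\begin{proof}
Locally there is a section $\partial$ for which $N(\partial)$ vanishes nowhere, and sections of $\hO$ on affinoids are bounded. So the first assertion follows from compactness. Our data are defined over a number field, so $\epsilon_p$ can be chosen independently of the embedding.

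For almost all $p$, the data of Lemma~\ref{lem:aux} extend over the integers of $\CC_p$, with $L$ a subbundle and $\KS$ integral. For the Legendre curve this holds for all odd $p$. It is then enough to know that $\|i\|\le1$ and $\|\HT\|\le1$. At $\CC_p$-points where $A$ has good reduction, $i$ and $\HT$ are the Hodge--Tate maps of its $p$-divisible group \cite[Proposition~4.15]{S2}, which are integral. By continuity the bounds hold outside the residue discs of $E$. They extend to these discs by the maximum principle, since $\log\|i\|$ and $\log\|\HT\|$ are subharmonic there by the approximation argument in Lemma~\ref{lem:subh} below.
\end{proof}

\section{The local estimate}\label{sec:local}

In this section $K$ is a finite extension of $\QQ_p$ with uniformizer $\pi$ and absolute different $\frakd$. We normalize by $v(\pi)=1$ and $\log|\cdot|=-v$. Let $f:X\to Y_K$ be a semistable cover, and put
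\[
c_0=v(\frakd)+\frac{v(p)}{p-1},\qquad c=c_0+\epsilon_pv(p).
\]

\begin{nota}
Let $\Gamma$ be the dual graph of the geometric special fiber of $\calX$, and let $n$ be its number of edges. For a vertex $x$, let $C_x$ be the corresponding component and $\delta(x)$ its multiplicity in $\calV$. Put
\[
\mu_X(x)=\omega_\calX(D)\cdot C_x,\qquad\mu_Y(x)=f^*\omega_\calY(E)\cdot C_x,\qquad I=\sum_x\delta(x)\bigl(\mu_X(x)+\mu_Y(x)\bigr).
\]
The functions $\mu_X$ and $\mu_Y$ are nonnegative, and each has sum $\chi>0$. Finally, let $c^*=c$ if $n=0$, and $c^*=c+1$ otherwise.
\end{nota}

\begin{thm}\label{thm:local}
In this situation the following hold.
\begin{enumerate}[(i)]
\item We have $\delta(x)\le mc^*$ for all $x$.
\item If $c<1$, then $\sum_x\delta(x)\mu_Y(x)\le8m^2n$. In particular, $\calV=0$ if moreover $n=0$.
\item If $m=2$, then $I\le2\chi c^*$ and $I\le2\chi c+4n$.
\end{enumerate}
\end{thm}

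Unramified extensions of $K$ affect none of these quantities, and we make them freely. If $\Gamma$ has a loop, its bipartite double cover defines a connected finite \'etale double cover of $\calX$. Passing to it preserves $\max\delta$ and doubles $\chi$, $n$, $I$ and $\sum\delta\mu_Y$. We may therefore assume that $\Gamma$ has no loops.

We view $\Gamma$ as a skeleton of the Berkovich curve $X^{\mathrm{an}}$ over $\CC_p$, with edges of length $1$. The tangent directions at a vertex $x$ correspond to the closed points of $C_x$. Since $f$ is Kummer \'etale, $\calE$ and $\Theta$ restrict to $X$.

\subsection{Subharmonic functions attached to coordinates}
Let $T$ be a nonconstant rational function on $X$. Let $X_T$ be the Zariski open set consisting of the points outside $D$ where $d\log T$ generates $\omega_X$, and the points of $D$ where $T$ is a local parameter. Over $X_T$, any choice of $T^\flat$ gives a basis $t,\ell_T$ of $\calE$. For $u\in\VV$ we write
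\begin{equation}\label{eq:ab}
\Theta(u\otimes\,\cdot\,)=\alpha_u\,t+\beta_u\,\ell_T,\qquad\alpha_u,\beta_u\in\Lie A\otimes\hO .
\end{equation}
Define
\[
\phi_T=\log\sup_{u\in\VV,\ k\in\ZZ_p}N(\alpha_u+k\beta_u).
\]
This is the supremum of $\log N(\alpha_u)$ over all $u$ and all choices of $T^\flat$. It is therefore Galois invariant and descends to a function on $X_T^{\mathrm{an}}$.

\begin{lemma}\label{lem:subh}
The function $\phi_T$ is nonnegative, continuous and locally piecewise affine. The sum of its outgoing slopes is at least $\mu_Y(x)/m$ at a vertex $x$ of $\Gamma$, and at least $0$ at every other point of $X_T^{\mathrm{an}}$.
\end{lemma}

\begin{proof}
At a given point choose $\partial$ as in Lemma~\ref{lem:norms}(i). Then $i(\partial t)=\sum a_ju_j$ with $u_j\in\VV$ and $|a_j|\le1$. Proposition~\ref{prop:theta}(i) gives $\sum a_j\alpha_{u_j}=\pm\partial$, so some $N(\alpha_{u_j})$ is at least $1$. Thus $\phi_T\ge0$.

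Every point of $X_T^{\mathrm{an}}$ has an affinoid neighborhood $U$ with a tower of finite Kummer \'etale covers $U_j$ whose limit is (log) affinoid perfectoid. We may assume that $\VV$ is trivial and $T^\flat$ exists on the limit. The union of the $\calO(U_j)$ is dense in the sections of $\hO$ on the limit, by \cite[Lemma~4.10]{S1} and \cite[Theorem~5.4.3]{DLLZ1}. Since $\phi_T\ge0$, the supremum does not change if the sections $\alpha_u+k\beta_u$ are altered by terms of seminorm less than $1$. They form a compact family, so we can replace them by finitely many analytic sections of $\Lie A$ on one $U_j$.

Let $U'$ be the normalization of $U_j\times_YZ$. Up to a constant, the pullback of $\phi_T$ to $U'$ is a finite maximum of functions $\log\|\psi\|$, where $\psi$ is an analytic section of a $\operatorname{Gal}(Z/Y)$-conjugate of $L^{-1}$. Each $\psi^m$ is a section of the pullback of $f^*\omega_\calY(E)^{-1}$, and the model metric on $f^*\omega_\calY(E)$ has curvature $\sum\mu_Y(x)[x]$. By the Poincar\'e--Lelong formula \cite[\S5]{BPR}, $\log\|\psi\|$ is piecewise affine away from the zeros of $\psi$, and its sums of slopes there are given by the pullback of $\mu_Y/m$. Taking a maximum can only increase these sums. Under the finite map $U'\to U$, both sums of slopes and masses are multiplied by the local degree, so the inequality descends.
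\end{proof}

We will use two standard consequences of the maximum principle. If $X_T^{\mathrm{an}}$ contains a residue disc attached to $x$, then the slope of $\phi_T$ from $x$ into this disc is at most $0$. If it contains the residue annulus of a node, then $\phi_T$ is convex on the corresponding edge.

\subsection{Change of coordinate}
A \emph{chart at a vertex $x$} is a rational function $T$, defined over a finite unramified extension of $K$, such that $d\log T$ generates $\omega_\calX$ at the generic point of $C_x$. It is a \emph{unit chart} if $T$ is a unit there. Put
\[
\tau(x)=c-\delta(x).
\]
The next lemma is the place where the different of $K$ enters.

\begin{lemma}\label{lem:change}
Let $T_0$ be a unit chart and $T$ any chart at $x$. Let $\theta>\tau(x)$ if $T$ is a unit chart, and $\theta>\tau(x)+1$ otherwise. Then
\[
\max(\phi_T,\theta)=\max(\phi_{T_0},\theta)
\]
in a neighborhood of $x$ in $X^{\mathrm{an}}$.
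\end{lemma}

\begin{proof}
Write $\ell_T=a\ell_{T_0}+bt$. We claim that above $x$, for all choices of roots,
\begin{equation}\label{eq:b}
\log|b|\le c_0\ \text{ if $T$ is a unit chart},\qquad\log|b|\le c_0+1\ \text{ in general}.
\end{equation}
Write $T=\pi^kT_1$ with a unit $T_1$. Choose a smooth affine neighborhood $\operatorname{Spec}R$ of the generic point of $C_x$, disjoint from the closure of $D$, such that $T_0,T_1\in R^\times$ and $dT_0$ generates $\Omega_{R/\calO_K}$. Let $\operatorname{Spa}(S,S^+)$ be an affinoid perfectoid pro-\'etale cover of its rigid generic fiber, lying over $\CC_p$ and containing the chosen roots. Let $W$ be the ring of integers of the maximal unramified subfield of $K$, and put
\[
J=\ker\bigl(R\otimes_WA_{\inf}(S^+)\to S^+\bigr).
\]
By the construction of $\OB_\dR^+$, there is an $S^+$-linear map from $J/J^2$ to the sections of $\calE$. For $j=0,1$ it sends $T_j-[T_j^\flat]$ to $T_j\ell_{T_j}$.

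Let $P$ be the Eisenstein polynomial of $\pi$ over $W$. Then $\xi=P([\pi^\flat])$ generates the kernel of $A_{\inf}(S^+)\to S^+$. The quotient of $J/J^2$ by $\xi$ is $\Omega_{R/W}\otimes_RS^+$, which is generated by $dT_0$ and $d\pi$. Moreover
\[
\xi\equiv-P'(\pi)\,(\pi-[\pi^\flat])\pmod{J^2}.
\]
Hence $T_0-[T_0^\flat]$ and $\pi-[\pi^\flat]$ generate $J/J^2$. In $\operatorname{gr}^1B_\dR^+$ we have $|t/\xi|=|p|^{1/(p-1)}$, and $P'(\pi)$ generates $\frakd$. So $\pi-[\pi^\flat]=b_0t$ with $\log|b_0|=c_0$. It follows that
\[
\ell_{T_1}\in S^+\ell_{T_0}+S^+b_0t,\qquad\ell_\pi=\pi^{-1}b_0t .
\]
Since $\ell_T=k\ell_\pi+\ell_{T_1}$, this proves \eqref{eq:b}.

Passing from $T$ to $T_0$ replaces $\alpha_u$ in \eqref{eq:ab} by $\alpha_u+b\beta_u$. By Proposition~\ref{prop:theta}(ii),
\[
\beta_u\,d\log T=\pm\KS(\HT(u)\otimes\,\cdot\,).
\]
In the metric of $f^*\omega_\calY(E)$, the form $d\log T$ has norm $\exp\delta(x)$ at $x$. So Lemma~\ref{lem:norms}(ii) gives $\log N(\beta_u)\le\epsilon_pv(p)-\delta(x)$ above $x$. Together with \eqref{eq:b}, this shows that the supremum of $\log N(b\beta_u)$ over all choices is less than $\theta$ at $x$. The set of choices is compact, so the same holds near $x$. The ultrametric inequality finishes the proof.
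\end{proof}

\subsection{An inequality on the dual graph}
By Lemma~\ref{lem:change}, the number
\[
\Phi(x)=\max(\phi_{T_0}(x),\tau(x))
\]
does not depend on the unit chart $T_0$ at $x$. Put
\[
w=\Phi-\tau,\qquad\Phi_1=\max(\Phi,\tau+1),\qquad w_1=\Phi_1-\tau-1 .
\]
These four functions on the vertices are nonnegative. The lemma also gives $\phi_T(x)\le\Phi_1(x)$ for every chart $T$ at $x$.

For a function $a$ on the vertices, let $\calL a(x)=\sum_{y\sim x}(a(y)-a(x))$, where the sum runs over the edges at $x$. Intersecting the isomorphism of Lemma~\ref{lem:model} with $C_x$ gives
\begin{equation}\label{eq:hurwitz}
\calL\delta=\mu_X-\mu_Y .
\end{equation}

\begin{prop}\label{prop:graph}
Let $x$ be a vertex of $\Gamma$. Then
\begin{align}
\mu_Y(x)/m&\le\sum_{y\sim x}\bigl(\Phi_1(y)-\Phi(x)\bigr)&&\text{if }w(x)>0,\label{eq:g1}\\
\mu_Y(x)/m&\le\calL\Phi(x)\le\calL\Phi_1(x)&&\text{if }w(x)>1.\label{eq:g2}
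\end{align}
\end{prop}

\begin{proof}
Suppose that $w(x)>0$, and fix a unit chart $T_0$ at $x$. Then $\phi_{T_0}(x)=\Phi(x)>\tau(x)$. By Lemma~\ref{lem:change}, we have $\phi_T=\phi_{T_0}$ near $x$ for every unit chart $T$. If $w(x)>1$, this holds for every chart. By Lemma~\ref{lem:subh}, it suffices to bound the slope of $\phi_{T_0}$ in the direction of each closed point $z\in C_x$.

Let $z$ be a smooth point of the fiber. If a section in $D$ passes through $z$, let $T$ be a local equation of it. Otherwise let $T-1$ be a relative local parameter at $z$. In both cases $T$ is a unit chart at $x$, and $X_T^{\mathrm{an}}$ contains the residue disc of $z$. So the slope is at most $0$.

Let $z$ be a node joining $C_x$ and $C_y$. In $\calO_{\calX,z}$ write $\pi=T_xT_y$, where $T_x$ is an equation of $C_y$ and $T_y$ is an equation of $C_x$. Both are charts at $x$ and at $y$, with $T_x$ a unit chart at $x$ and $T_y$ a unit chart at $y$. Both $\phi_{T_x}$ and $\phi_{T_y}$ are convex on the edge. Using $T_x$, we see that the slope is at most
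\[
\phi_{T_x}(y)-\Phi(x)\le\Phi_1(y)-\Phi(x).
\]
This proves \eqref{eq:g1}. If $w(x)>1$, we may use $T_y$ instead, and the slope is at most $\Phi(y)-\Phi(x)$. In this case $\Phi_1(x)=\Phi(x)$, and \eqref{eq:g2} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
(i) Put $\Psi=\Phi_1+\delta/m$. At a vertex with $w_1>0$, \eqref{eq:hurwitz} and \eqref{eq:g2} give $\calL\Psi\ge\mu_X/m\ge0$. Suppose that $w_1>0$ at every vertex where $\Psi$ is maximal. Then the set of these vertices is closed under adjacency, so $\Psi$ is constant and $\mu_X=0$. This contradicts $\chi>0$. Hence $\Psi$ attains its maximum at a vertex $x$ with $w_1(x)=0$, where
\[
\Psi(x)=c+1-(1-1/m)\,\delta(x)\le c+1 .
\]
As $\Phi_1$ and $\delta$ are nonnegative, we obtain
\begin{equation}\label{eq:max}
\delta\le m(c+1)\qquad\text{and}\qquad\Phi_1\le c+1 .
\end{equation}
If $n=0$, there is a single vertex, and \eqref{eq:g1} forces $w=0$. Then $c-\delta=\Phi\ge0$.

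(ii) If $c<1$ and $\delta(x)\ge1$, then $w(x)\ge\delta(x)-c>0$. By \eqref{eq:g1} and \eqref{eq:max}, $\mu_Y(x)$ is at most $2m$ times the valency of $x$, and $\delta(x)\le2m$. The valencies add up to $2n$.

(iii) Let $\langle a,b\rangle=-\sum a\,\calL b$, which is a symmetric positive semidefinite form. Using \eqref{eq:hurwitz}, $\delta=c+w-\Phi$ and $\Phi\ge0$, we find
\begin{equation}\label{eq:I}
I=2\sum\delta\mu_Y-\langle\delta,\delta\rangle\le2\chi c+2\sum w\mu_Y-\langle w-\Phi,w-\Phi\rangle .
\end{equation}
Note that $\Phi_1-\Phi=\max(1-w,0)$. We multiply \eqref{eq:g1} by $4w(x)$ when $0<w(x)\le1$, multiply the first inequality of \eqref{eq:g2} by $4w(x)$ when $w(x)>1$, and add. Since $m=2$, this gives
\[
2\sum w\mu_Y\le-4\langle w,\Phi\rangle+4Q,\qquad Q=\sum_{w(x)\le1}\ \sum_{y\sim x}w(x)\max(1-w(y),0).
\]
An edge on whose ends $w$ takes the values $a$ and $b$ contributes $a(1-b)+b(1-a)\le1$ to $Q$ if $a,b\le1$, and nothing otherwise. So $Q\le n$, and \eqref{eq:I} yields
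\[
I\le2\chi c+4n-\langle w+\Phi,w+\Phi\rangle\le2\chi c+4n .
\]
We also have $\delta=(c+1)+w_1-\Phi_1$, and \eqref{eq:g2} gives $2\sum w_1\mu_Y\le-4\langle w_1,\Phi_1\rangle$. The same computation then shows that $I\le2\chi(c+1)$. The two bounds together imply $I\le2\chi c^*$. \qed

\section*{\large Part II: Bounds for the Faltings height and the dualizing sheaf}

\section{Covers of a fixed curve}\label{sec:global}

From now on $K$ is a number field. The local quantities of Section~\ref{sec:local} at a prime $\frakp$ above $p$ carry the index $\frakp$.

\subsection{From vertical ramification to heights}
The Noether formula \cite{MB1} states that
\[
12h(X)=e(X)+\Delta_X+\delta_{\mathrm{Fal}}-4g\log(2\pi),
\]
where $\Delta_X\ge0$ is formed as in \eqref{eq:inv} from the unmarked curve. Wilms \cite{Wi} proved $\delta_{\mathrm{Fal}}>-2g\log(2\pi^4)$. Hence
\begin{equation}\label{eq:noether}
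e(X)\le12h(X)+O(g)
\end{equation}
with an absolute constant, and it suffices to bound $h(X)$.

\begin{prop}\label{prop:height}
Every semistable cover of $(Y,E)$ over $K$ satisfies
\[
h(X)\le\sum_\frakp\frac{\lambda_\frakp\log\Nm(\frakp)}{[K:\QQ]}+O_Y(g)
\]
with $\lambda_\frakp=g\max\delta_\frakp$. At any set of primes where $\calY$ is smooth, we may take $\lambda_\frakp=2\sum_x\delta_\frakp(x)\mu_Y(x)$ instead.
\end{prop}

\begin{proof}
Let $\chi_Y=\deg\omega_Y(E)$, and fix a set $B$ of $\chi_Y+1$ rational points of $Y\setminus E$. For $Y=\PP^1$ take $B=\{-1,2\}$; otherwise we assume that $K_0$ was chosen large enough. Fix a hermitian metric on $\omega_\calY(E)$.

Let $H=H^0(\calX,\omega_\calX)$ with its $L^2$ metric. Since $\#f^{-1}(B)>2g-2$, there are points $P_1,\dots,P_g\in f^{-1}(B)$, defined over a finite extension of $K$, for which the evaluation map
\[
\det H\longrightarrow\bigotimes_jP_j^*\omega_\calX(D)=\bigotimes_j\bigl(f(P_j)^*\omega_\calY(E)\otimes P_j^*\calO(\calV)\bigr)
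\]
is nonzero. This map is integral. At a complex place, fix a disc in $Y\setminus E$ around each point of $B$. These discs lift isomorphically to $X$, so by the mean value inequality evaluation at $P_j$ has norm $O_Y(1)$. By Hadamard's inequality the displayed map has logarithmic norm at most $O_Y(g)$. Each $f(P_j)^*\overline\omega_\calY(E)$ has normalized degree $O_Y(1)$. So $h(X)$ is at most $O_Y(g)$ plus the sum of the normalized intersection numbers of the $P_j$ with $\calV$.

The divisor $\calV_\frakp$ is at most $\max\delta_\frakp$ times the fiber, which gives the first choice of $\lambda_\frakp$. The contribution of $\frakp$ is also at most $\calV_\frakp\cdot\overline{f^{-1}(B)}$, where the bar denotes Zariski closure. If $\calY$ is smooth at $\frakp$, then $f^*\overline B=\overline{f^{-1}(B)}+F$, with $F$ effective, vertical and contracted by $f$. By Lemma~\ref{lem:model} we have $\calV_\frakp\cdot F=\omega_\calX(D)\cdot F\ge0$. Therefore
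\[
\calV_\frakp\cdot\overline{f^{-1}(B)}\le\calV_\frakp\cdot f^*\overline B=\frac{\chi_Y+1}{\chi_Y}\sum_x\delta_\frakp(x)\mu_Y(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Call $p$ exceptional if $p=2$, if $\epsilon_p\ne0$, or if $\calY$ has a singular fiber above $p$. There are finitely many such primes. By Theorem~\ref{thm:local}(i), they contribute $O_Y(g(d_K+1))$ to the bound of Proposition~\ref{prop:height}.

Let $p$ be nonexceptional. If $\frakp$ is ramified, then $v(\frakd)\ge v(p)-1\ge1$. Hence $c_\frakp^*\le4v(\frakd)$, and these primes contribute at most $4mg\,d_K$. If $\frakp$ is unramified, then $c_\frakp<1$. By parts (i) and (ii) of Theorem~\ref{thm:local} we can choose $\lambda_\frakp\le\min(2mg,16m^2n_\frakp)$. These primes contribute at most $16m^2\min(\Delta,gs)$. This bounds $h(X)$, and \eqref{eq:noether} bounds $e(X)$.
\end{proof}

\subsection{Belyi covers}
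We now prove the three inequalities of Theorem~\ref{thm:belyi}. The isomorphism of Lemma~\ref{lem:model} is an isometry for the hyperbolic metrics, and $\deg f=\chi$. So the projection formula gives
\begin{equation}\label{eq:selfint}
e(X,D)=\chi\kappa_0+\sum_\frakp\frac{I_\frakp\log\Nm(\frakp)}{[K:\QQ]},
\end{equation}
where $\kappa_0=e(\PP^1,\{0,1,\infty\})$ is an absolute constant.

Let $\Sigma$ be the set of primes $\frakp$ which divide $2$, are ramified, or have $n_\frakp>0$. Outside $\Sigma$ we have $\calV_\frakp=0$ by Theorem~\ref{thm:local}(ii). Put $\frakc=d_K+s$ and
\[
a_p=\sum_{\frakp\in\Sigma,\ \frakp\mid p}\frac{[K_\frakp:\QQ_p]}{[K:\QQ]}\le1 .
\]
A ramified prime has $v(\frakd)\ge v(p)/2$, and an odd unramified prime in $\Sigma$ is counted in $s$. Hence $\sum_{p>2}a_p\log p\le2\frakc$. By Mertens' theorem,
\[
\sum_pa_p\frac{\log p}{p-1}\le\sum_{p\le\frakc+2}\frac{\log p}{p-1}+\frac{2\frakc}{\frakc+1}\le\log(2+\frakc)+O(1).
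\]
Since $\epsilon_p=0$ for odd $p$, it follows that
\[
\sum_{\frakp\in\Sigma}\frac{c_\frakp\log\Nm(\frakp)}{[K:\QQ]}\le d_K+\log(2+\frakc)+O(1).
\]
Replacing $c_\frakp$ by $c_\frakp^*$ adds $s$. Now \eqref{eq:can} and \eqref{eq:bog} follow from \eqref{eq:selfint} and Theorem~\ref{thm:local}(iii). Likewise \eqref{eq:szp} follows from Proposition~\ref{prop:height} and Theorem~\ref{thm:local}(i).

\subsection{Optimality}
Taking $p$ and $j$ large in the next proposition completes the proof of Theorem~\ref{thm:belyi}.

\begin{prop}\label{prop:sharp}
Let $p>5$ be prime, let $j\ge1$, and let $D$ be the set of cusps of $X=X_0(4p^{2j})$. There is a number field $K$ over which $(X,D)$ is a semistable Belyi cover and such that, with absolute constants,
\[
d_K+s\le(j+1)\log p+O(1),\qquad\frac{e(X,D)}\chi\ge\frac p{p+1}\,2j\log p-O(1).
\]
\end{prop}

\begin{proof}
Let $J$ be the Jacobian of $X$ and $K=\QQ(J[15],\zeta_{p^j})$. The cusps are $K$-rational, and $X$ is semistable over $K$ by Raynaud's criterion and \cite[Theorem~2.4]{DM}. The marked curve has good reduction outside $2p$, so $s\le\log(2p)$.

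For $\ell=3,5$, the representation $T_\ell J\otimes\overline\QQ_\ell$ is a sum of two-dimensional representations with cyclotomic determinant. By \cite{Ca} their conductor exponents are at most $2j$ at $p$ and at most $2$ at $2$. Suppose that an upper ramification group $G^u$ with $u>0$ at one of these two primes acts nontrivially on such a summand. It acts through a finite group with trivial determinant, so it fixes no nonzero vector, and the conductor exponent is at least $2+2u$. Hence $K$ is tame at $2$, and its upper breaks at $p$ are at most $j-1$. So $p$ contributes at most $j\log p$ to $d_K$. The primes $3$ and $5$ contribute $O(1)$ by \cite[Th\'eor\`eme~A]{Fo}.

The function $u=\lambda(2\tau)\in16q+q^2\ZZ[[q]]$ identifies $Y_0(4)$ with $\PP^1\setminus\{0,1,\infty\}$. Put $k=2j$. Then $f=u(q^{p^k})$ is a Belyi map on $X$ of degree $\chi=p^k+p^{k-1}$, with $f^{-1}\{0,1,\infty\}=D$. For $\frakp\mid p$, consider the Gauss valuation on $q$-expansions. Its residue field contains the transcendental element $\bar u$, and $\bar f=\bar u^{p^k}$. As $f$ is a morphism on $\calX$, this valuation is a vertex $x$, and $\mu_Y(x)\ge p^k$. The form $du$ is regular at $x$, and the $q$-expansion shows that $df/du$ is divisible by $p^k$. So $I_\frakp\ge\delta_\frakp(x)\mu_Y(x)\ge kp^kv(p)$. All other terms $I_\frakp$ in \eqref{eq:selfint} are nonnegative, and the lower bound follows.
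\end{proof}

\section{Curves with many automorphisms}\label{sec:aut}

Let $X/K$ be as in Theorem~\ref{thm:aut}, with Jacobian $J$ and geometric automorphism group $G$. Let $D$ be the set of points with nontrivial stabilizer, and let $K'/K$ be the smallest extension over which all elements of $G$ and of $D$ are defined. Then $f:X\to X/G\cong\PP^1$ is a semistable Belyi cover over $K'$. We have to compare $K'$ with $K$, and to show that almost all primes unramified in $K$ contribute nothing.

The automorphism scheme of a stable curve is finite and unramified \cite[Theorem~1.11]{DM}. So the elements of $G$ are defined over an extension of $K$ that is unramified at all finite primes. Such an extension has the same $d_K$, and we assume from now on that $G$ is defined over $K$. We write $v_p$ for the valuation with $v_p(p)=1$.

\subsection{The field of definition of the fixed points}

\begin{lemma}\label{lem:fixed}
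Let $\sigma\in G$ have prime order $\ell$ and at least five fixed points. Then these points are rational over $K(J[\ell])$.
\end{lemma}

\begin{proof}
Let $F$ be the set of fixed points, and let $J'\subset J$ be the image of the Jacobian of $X/\langle\sigma\rangle$. On geometric points, $J^\sigma/J'$ is killed by $\ell$ and $J'$ is divisible. So $J^\sigma/J'$ is a quotient of $J^\sigma[\ell]$.

The geometric function field of $X$ is generated over that of $X/\langle\sigma\rangle$ by an eigenfunction $y$ of $\sigma$. Its order at each point of $F$ is prime to $\ell$. Suppose that a divisor $\sum_{P\in F}b_PP$ of degree $0$ has its class in $J'$. It then differs from a pullback by the divisor of an eigenfunction of $\sigma$. So there is $k$ with $b_P\equiv k\operatorname{ord}_P(y)\pmod\ell$ for all $P\in F$. Thus either all $b_P$ are divisible by $\ell$ or none is.

If $\gamma\in\operatorname{Gal}(\overline K/K(J[\ell]))$ and $P\ne P'$ lie in $F$, this applies to $\gamma P-\gamma P'-P+P'$. This divisor has at most four points in its support, so it vanishes modulo $\ell$. Hence $\gamma$ preserves every pair $\{P,P'\}$, and so it fixes $F$ pointwise.
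\end{proof}

\begin{lemma}\label{lem:diff}
At every prime of $K'$ we have $v_p(\frakd_{K'})\le v_p(\frakd_K)+10$.
\end{lemma}

\begin{proof}
We pass to completions. For a finite Galois extension $M/F$ of $p$-adic fields, let $u(M/F)$ be one plus its largest upper break, and let $v_F$ be the normalized valuation of $F$. The invariant $u$ of a compositum is the maximum of those of its factors. By \cite[Proposition~1.3]{Fo},
\[
v_F(\frakd_{M/F})\le u(M/F)\le2v_F(\frakd_{M/F}).
\]
Take $F=K(\pi^{1/p})$. Then $v_p(\frakd_{F/K})\le2$. Every point of $D$ is fixed by an element of prime order. By Lemma~\ref{lem:fixed}, $K'F$ lies in a compositum of fields $F(J[\ell])$ and of Galois extensions of $F$ whose groups embed into $S_4$.

For $\ell\ne p$ the extension $F(J[\ell])/F$ is tame, because $J$ is semistable, so $u\le1$. Over $F$ the monodromy pairing of $J$ is divisible by $p$. Hence the $p$-torsion of the N\'eron model is finite and flat, and $u(F(J[p])/F)\le2v_F(p)$ by \cite[Th\'eor\`eme~A]{Fo}. If $[M:F]$ divides $24$, then $v_F(\frakd_{M/F})\le1+v_F(24)\le4v_F(p)$, so $u\le8v_F(p)$. Altogether $v_p(\frakd_{K'F/F})\le8$.
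\end{proof}

\subsection{Unramified primes}

\begin{lemma}\label{lem:unram}
Let $\frakp$ be a prime of $K$ which is unramified over $p\ge5$. Then $\calV$ vanishes at all primes of $K'$ above $\frakp$.
\end{lemma}

\begin{proof}
Let $\calX_0$ be the minimal regular model of $X$ over $W=W(\overline{\mathbb F}_p)$. We first show that an element $\sigma\in G$ of order $p$ fixes no closed point of $\calX_0$. Otherwise it acts nontrivially on $W[[U]]$ or on $W[[U,U']]/(UU'-p)$. Filter this ring by giving $U$ and $U'$ weight $1$ and $p$ weight $2$. The graded ring is a domain, generated by $p$ and by its part of degree $1$. That part is a sum of one or two lines, each preserved by $\sigma$ since $p$ is odd. So $\sigma$ acts trivially on the graded ring.

Let $k\ge1$ be the largest integer such that $\nu=\sigma-1$ raises all weights by at least $k$. The relation $\sigma^p=1$ has the form
\[
p\nu\,\bigl(1+\nu\,R(\nu)\bigr)=-\nu^p
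\]
with an integral polynomial $R$. The corresponding integer is $k+2$ for the left side and at least $pk$ for the right side. Hence $(p-1)k\le2$, a contradiction.

Now work over $K'$, and let $x$ be a vertex with $\mu_Y(x)>0$. An element of order $p$ in the inertia group of $x$ would fix the closure of the center of $x$ on $\calX_0$ pointwise. So this inertia group has order prime to $p$. As $f$ is Galois, $C_x\to\PP^1$ is separable, and $\delta(x)=0$. Hence $\calV\cdot f^*\omega_\calY(E)=0$ and $\calV^2=\calV\cdot\omega_\calX(D)\ge0$ at this prime. Thus $\calV$ is a multiple of the fiber there, and the multiple is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
We apply Proposition~\ref{prop:height} over $K'$. By Theorem~\ref{thm:local}(i) and Lemma~\ref{lem:diff}, every prime of $K'$ satisfies
\[
\frac{\max\delta}{v(p)}\le2\bigl(v_p(\frakd_{K'})+2+\epsilon_p\bigr)\le2v_p(\frakd_K)+24+2\epsilon_p .
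\]
Let $p\ge5$. If the prime of $K$ below is ramified, then $v_p(\frakd_K)\ge1/2$, and the right side is at most $50v_p(\frakd_K)$. Otherwise $\delta=0$ by Lemma~\ref{lem:unram}. The primes above $2$ and $3$ add an absolute constant. Summing over all primes gives $h(X)\le g(50d_K+O(1))$, and \eqref{eq:noether} gives the bound for $e(X)$.
\end{proof}

\begin{rem}\label{rem:limit}
The branch locus has to be fixed because our estimates are local. In \eqref{eq:selfint} the global part of the height comes from $(Y,E)$, and only the vertical terms are bounded. In Parshin's approach to the Mordell conjecture the branch point moves, and its unknown height enters this global part. Similarly, \eqref{eq:szp} does not give Szpiro's conjecture for an unmarked curve, since marking the points of $D$ can increase both $d_K$ and $s$.
\end{rem}

\end{document}
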